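\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{question}{Question}[section]
\newtheorem{theorem}[question]{Theorem}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{definition}[question]{Definition}
\newtheorem{example}[question]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\title{Topological games and $G_\delta$ covers: optimal bounds and the other player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spadaro proved that $wL(X_\delta)\leq 2^{\aleph_0}$ for every countably compact regular space $X$ where player two wins the weak Lindel\"of game of length $\omega_1$. We prove results of which the following are special cases: 1) if $X$ is any product of such spaces, then player two even wins the game of length $2^{\aleph_0}$ on $X_\delta$; 2) for games of length $\kappa$ the right bound is $(2^{<\kappa})^{\aleph_0}$, and it is attained for every $\kappa$ below the first inaccessible; 3) relative to a supercompact cardinal, it is independent of ZFC whether it suffices that player one has no winning strategy. We also strengthen Spadaro's game-theoretic answer to Suslin's Problem.
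\end{abstract}

\maketitle

\section{Introduction}

A cardinal inequality that fails for a covering property can often be recovered by assuming a winning strategy in an associated game. Scheepers and Tall \cite{ST} did this for Lindel\"of spaces with points $G_\delta$, and Spadaro \cite{S} for problems of Arhangel'skii and Suslin. Here we strengthen Spadaro's results and find their limits.

Let $X_\delta$ be $X$ with the topology generated by its $G_\delta$ sets. Let $wL(X)$ be the least infinite $\kappa$ such that every open cover of $X$ has at most $\kappa$ members with dense union. Arhangel'skii asked whether $wL(X_\delta)\leq 2^{\aleph_0}$ for compact $X$. Juh\'asz \cite{J} proved this for ccc spaces. Spadaro \cite[Theorem 2.3]{S} extended it to countably compact regular spaces where player two wins the weak Lindel\"of game of length $\omega_1$, and stated the bound $2^{<\kappa}$ for games of uncountable length $\kappa$. Later Spadaro and Szeptycki \cite{SS} answered Arhangel'skii's question negatively, and Usuba \cite{U} showed that an uncountable cardinal bounds $wL(X_\delta)$ for all compact $X$ exactly when it is $\omega_1$-strongly compact. Further positive results, under assumptions on the tightness or the spread, appear in \cite{SS} and \cite{BS}.

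Theorem \ref{main} improves Spadaro's theorem in ZFC in three ways. It applies to arbitrary products of spaces from a class wider than the countably compact one. It yields a winning strategy on $X_\delta$, and not only a bound on $wL(X_\delta)$. And it covers all infinite $\kappa$, with the bound $(2^{<\kappa})^{\aleph_0}$, which equals $2^{<\kappa}$ when $\cf\kappa>\omega$. The same method answers \cite[Question 2.7]{S} on the cellularity of $X_\delta$. Theorem \ref{sharp} shows that the bound is attained by a compact space for every $\kappa$ below the first inaccessible. In particular the bound $2^{<\kappa}$ fails for $\kappa=\beth_\omega$. (The proof in \cite{S} needs a ${<}\kappa$-closed model of size $2^{<\kappa}$, which may not exist for singular $\kappa$.)

One would most like to assume only that player one has no winning strategy. We prove that Spadaro's theorem consistently holds in this stronger form, relative to a supercompact cardinal (Corollary \ref{consistent}). The stronger form is false under CH and under $\square((2^{\aleph_0})^+)$, so large cardinals are needed (Theorem \ref{counter}). Weakening the hypothesis further, to the selection principle, gives a statement which is false in ZFC (Corollary \ref{selection}).

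As for Suslin's Problem, Spadaro proved that an ordered space is separable if player two wins the game version of the ccc on it. For games of length $\kappa$ he bounded the $\pi$-weight by $2^{<\kappa}$, given enough points of small $\pi$-character. For monotonically normal spaces we bound the density by $\kappa$, even when player two may pick any number of sets less than $\kappa$ in each inning (Theorem \ref{suslin}).

We now fix notation. All spaces are non-empty, regular and $T_1$. We write $\OO$, $\OD$ and $\CC$ for the collections of open covers, of open families with dense union, and of maximal disjoint families of non-empty open sets. The game $G_1^\kappa(\mathcal A,\mathcal B)$ has $\kappa$ innings. In each of them player one presents a member of $\mathcal A$ and player two picks one of its elements. Two wins if the picks form a member of $\mathcal B$. In $G^\kappa_{fin}$ and $G^\kappa_{<\kappa}$, two picks finitely many, respectively fewer than $\kappa$, elements in each inning. The \emph{weak Lindel\"of game} is $G_1^\kappa(\OO,\OD)$. A \emph{position} is the sequence of moves made so far by player one. We say that a player \emph{wins} a game when that player has a winning strategy. The principle $S_1^\kappa(\mathcal A,\mathcal B)$ says that two can make winning picks from any $\kappa$-sequence of moves announced in advance.

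Throughout, $\theta$ is a large enough regular cardinal. A model $M\prec H(\theta)$ is \emph{$\mu$-closed} if every subset of $M$ of size at most $\mu$ belongs to $M$. See \cite{D} for elementary submodels. Numbered references to \cite{S} follow its arXiv version.

\section{$G_\delta$ covers of products}

\begin{definition}
A \emph{$q$-sequence} is a sequence $(V_n:n<\omega)$ of non-empty open sets such that $\overline{V_{n+1}}\subset V_n$ and every choice of points $z_n\in V_n$ has a cluster point. A space is a \emph{$q$-space} if every point lies in the intersection of a $q$-sequence. A space has \emph{property wD} if, for every sequence $(x_n)$ without cluster points, there are an infinite $S\subset\omega$ and open sets $W_n\ni x_n$ such that $(W_n:n\in S)$ is locally finite.
\end{definition}

Countably compact spaces have both properties. Locally compact, \v Cech-complete and first-countable spaces are $q$-spaces, while normal, countably paracompact and realcompact spaces have property wD. In a $q$-space, every non-empty $G_\delta$ set contains the intersection of a $q$-sequence. Moreover, by taking a cluster point of points $z_n\in W_n\cap V_n$, we see that
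\begin{equation}\label{q}
\bigcap_n\overline{W_n}\cap\bigcap_n V_n\neq\emptyset
\end{equation}
whenever $(V_n)$ is a $q$-sequence, $(W_n)$ is decreasing and $W_n\cap V_n\neq\emptyset$ for all $n$.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal and $\lambda=(2^{<\kappa})^{\aleph_0}$. Let $X=\prod_{i\in I}X_i$, where each $X_i$ is a $q$-space with property wD on which two wins $G^\kappa_1(\OO,\OD)$. Then two wins $G_1^\lambda(\OO,\OD)$ on $X_\delta$. In particular, $wL(X_\delta)\leq\lambda$.
\end{theorem}

The first lemma is the familiar duality argument of Galvin \cite{G}, in the forms used in \cite{S}.

\begin{lemma}\label{dual}
Let $\sigma$ be a strategy for two on a space $Y$ and let $s$ be a position.
\begin{enumerate}
\item If one plays from $\OO$, there is a point all of whose open neighbourhoods have the form $\sigma(s^\frown\mathcal U)$.
\item If one plays from $\CC$, there is a non-empty open set all of whose non-empty open subsets have the form $\sigma(s^\frown\mathcal U)$.
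\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise the open sets not of that form would include a member $\mathcal U$ of $\OO$, respectively of $\CC$. This is absurd, because $\sigma(s^\frown\mathcal U)\in\mathcal U$.
\end{proof}

The next two lemmas refine the two halves of Spadaro's proof. Let $Y\in M\prec H(\theta)$ and let $V$ be any open subset of $Y$. A point $y\in Y\cap M$ is \emph{$M$-adherent to $V$} if every open neighbourhood of $y$ that belongs to $M$ meets $V$. A \emph{$\kappa$-chain} is a non-decreasing sequence $(M_\alpha:\alpha<\kappa)$ of elementary submodels of $H(\theta)$ such that $\kappa\in M_0$ and $M_\alpha$ is $(|\alpha|+\aleph_0)$-closed.

\begin{lemma}\label{adherent}
Let $(M_\alpha:\alpha<\kappa)$ be a $\kappa$-chain, $Y\in\bigcup_\alpha M_\alpha$ a space and $V\subset Y$ a non-empty open set.
\begin{enumerate}
\item If two wins $G_1^\kappa(\OO,\OD)$ on $Y$, then for all large $\alpha$ some point is $M_\alpha$-adherent to $V$.
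\item If two wins $G_1^\kappa(\CC,\OD)$ on $Y$, then for all large $\alpha$ there is a non-empty open $R\in M_\alpha$ such that every non-empty open $W\subset R$ with $W\in M_\alpha$ meets $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha_0$ with $Y\in M_{\alpha_0}$ and a winning strategy $\sigma\in M_{\alpha_0}$. Suppose the conclusion of (1) fails for all $\alpha$ in an unbounded set $S\subset\kappa\setminus\alpha_0$, and let $\alpha(\xi)=\min(S\setminus\xi)$. We choose moves $\mathcal U_\xi\in M_{\alpha(\xi)}$ for player one.

At inning $\xi$, the position $s=(\mathcal U_\eta:\eta<\xi)$ belongs to $M=M_{\alpha(\xi)}$, since $M$ is $|\xi|$-closed. So $M$ contains a point as in Lemma \ref{dual}. That point has an open neighbourhood $W\in M$ disjoint from $V$. By elementarity there is $\mathcal U_\xi\in M$ with $\sigma(s^\frown\mathcal U_\xi)=W$. In the resulting play all of two's picks miss $V$, a contradiction.

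The proof of (2) is the same, using the second part of Lemma \ref{dual}.
\end{proof}

\begin{lemma}\label{gdelta}
Let $M$ be $\omega$-closed and let $Y\in M$ have property wD. Let $(V_n)$ be a $q$-sequence in $Y$ such that each $V_n$ has an $M$-adherent point. Then there is $y\in Y\cap M$ such that every $G_\delta$ set $G\in M$ containing $y$ meets $\bigcap_nV_n$.
\end{lemma}

\begin{proof}
Let $y_n$ be $M$-adherent to $V_n$. Then $(y_n:n<\omega)\in M$. Suppose this sequence has no cluster point. By elementarity, $M$ contains a locally finite sequence $(W_n:n\in S)$ as in property wD. Each $W_n$ belongs to $M$, so we can pick $z_n\in W_n\cap V_n$ for $n\in S$. These points have a cluster point, contradicting local finiteness.

Hence $(y_n)$ has a cluster point $y\in M$. An open neighbourhood $W\in M$ of $y$ contains infinitely many $y_n$, so it meets infinitely many, and thus all, of the sets $V_n$. Given $G$, choose in $M$ a decreasing sequence of open neighbourhoods $W_n$ of $y$ with $\bigcap_n\overline{W_n}\subset G$, and apply (\ref{q}).
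\end{proof}

\begin{lemma}\label{product}
Let $X=\prod_{i\in I}X_i$ be a product of $q$-spaces with property wD. Let $\cf\kappa>\omega$ and let $(M_\alpha:\alpha<\kappa)$ be a $\kappa$-chain with $(X_i:i\in I)\in M_0$. Suppose that, for each $i\in I\cap\bigcup_\alpha M_\alpha$, every non-empty open subset of $X_i$ has an $M_\alpha$-adherent point for all large $\alpha$.

If $\mathcal V$ is a family of open subsets of $X_\delta$ and $\mathcal V\cap M_\alpha$ covers $X\cap M_\alpha$ for each $\alpha$, then $\bigcup\mathcal V$ is dense in $X_\delta$.
\end{lemma}

\begin{proof}
Every non-empty $G_\delta$ subset of $X$ contains a set $Z=\prod_iZ_i$, where $Z_i=X_i$ outside a countable set $J$, and $Z_i$ is the intersection of a $q$-sequence $(V^i_n)$ for $i\in J$. Let $J_0=J\cap\bigcup_\alpha M_\alpha$. Since $\cf\kappa>\omega$, there is a model $M$ in the chain such that $J_0\subset M$ and every $V_n^i$ with $i\in J_0$ has an $M$-adherent point. For $i\in J_0$, let $y_i\in X_i\cap M$ be given by Lemma \ref{gdelta}. The function $(y_i:i\in J_0)$ belongs to $M$, so it extends to a point $x\in X\cap M$.

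Take $U\in\mathcal V\cap M$ containing $x$. There is $(G_i:i\in I)\in M$ such that $x\in\prod_iG_i\subset U$, each $G_i$ is a $G_\delta$ set, and $J_1=\{i:G_i\neq X_i\}$ is countable. Then $J_1\subset M$. If $i\in J_0$, then $G_i$ meets $Z_i$ by the choice of $y_i$. If $i\notin J_0$, then $i\notin J\cap J_1$, so one of $G_i$ and $Z_i$ is all of $X_i$. Therefore $U$ meets $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cf\kappa=\omega$, then $\lambda=2^\kappa$, and we may replace $\kappa$ by $\kappa^+$ without changing $\lambda$. So assume $\cf\kappa>\omega$, in which case $\lambda=2^{<\kappa}$. We play on $X_\delta$.

\medskip\noindent{\bf Claim.} Let $\nu\leq\lambda$ be infinite and let $A\subset H(\theta)$ have size at most $\nu$. In any $\nu$ consecutive innings, two can build $M\prec H(\theta)$ of size $\nu$ such that $A\subset M$, $M$ is $\mu$-closed whenever $\nu^\mu=\nu$, and the sets picked in these innings belong to $M$ and cover $X\cap M$.

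\begin{claimproof}
Fix a surjection $\xi\mapsto(\xi',\xi'')$ of $\nu$ onto $\nu\times\nu$ with $\xi'\leq\xi$. At the $\xi$-th of these innings, two chooses $N_\xi\prec H(\theta)$ of size $\nu$ which includes $A$, the earlier picks of these innings, and the sets $N_\eta$ and $[N_\eta]^{\leq\mu}$ for all $\eta<\xi$ and all $\mu$ with $\nu^\mu=\nu$. Two then lists $X\cap N_\xi$ as $\{x_{\xi,\zeta}:\zeta<\nu\}$ and picks a set containing $x_{\xi',\xi''}$. Since $\nu^\mu=\nu$ implies $\cf\nu>\mu$, the model $M=\bigcup_\xi N_\xi$ is as required.
\end{claimproof}

Let $A_0$ have the two elements $\kappa$ and $(X_i:i\in I)$. Suppose first that $2^\mu=\lambda$ for some $\mu<\kappa$. Then $\lambda^\mu=\lambda$ for all infinite $\mu<\kappa$. Two applies the Claim once, with $\nu=\lambda$ and $A=A_0$, and sets $M_\alpha=M$ for all $\alpha<\kappa$.

Otherwise two plays $\kappa$ successive blocks of innings. In block $\alpha$, two applies the Claim with $\nu=2^{|\alpha|+\aleph_0}$ and $A=A_0\cup\bigcup_{\beta<\alpha}M_\beta$ to obtain $M_\alpha$. The blocks up to $\alpha$ use fewer than $\lambda$ innings, so all blocks fit into a play of length $\lambda$.

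In both cases $(M_\alpha:\alpha<\kappa)$ is a $\kappa$-chain. By Lemmas \ref{adherent} and \ref{product}, the union of two's picks is dense in $X_\delta$.
\end{proof}

\begin{corollary}
If $X$ is a product of countably compact spaces on each of which two wins $G_1^{\omega_1}(\OO,\OD)$, then $wL(X_\delta)\leq2^{\aleph_0}$.
\end{corollary}

Winning strategies for two pass to continuous images, so we also get an equivalence.

\begin{corollary}
Suppose $(2^{<\kappa})^{\aleph_0}=\kappa$, as happens for $\kappa=\omega_1$ under CH. Let $X$ be a product of countably compact spaces. Then two wins $G_1^\kappa(\OO,\OD)$ on $X_\delta$ if and only if two wins it on $X$, if and only if two wins it on every factor.
\end{corollary}

The case $\kappa=\omega_1$ of the next theorem answers \cite[Question 2.7]{S}, which was settled there under $2^{\aleph_0}=2^{\aleph_1}$. Here $c$ denotes cellularity.

\begin{theorem}
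If two wins $G_1^\kappa(\CC,\OD)$ on a $q$-space $X$, then $c(X_\delta)\leq(2^{<\kappa})^{\aleph_0}$.
\end{theorem}

\begin{proof}
As before, assume $\cf\kappa>\omega$. Let $\mathcal Z$ be a disjoint family of non-empty $G_\delta$ sets. We may assume that each $Z\in\mathcal Z$ is the intersection of a $q$-sequence $(V_n^Z)$. Take a $\kappa$-chain with $|M_\alpha|\leq2^{|\alpha|+\aleph_0}$ such that $X$ and the map $Z\mapsto(V_n^Z)$ belong to $M_0$.

Fix $Z\in\mathcal Z$. There is one $\alpha$ such that, for each $n$, some $R_n\in M_\alpha$ satisfies Lemma \ref{adherent}(2) for $V_n^Z$. Then $(R_n:n<\omega)\in M_\alpha$ and each $R_n$ meets $V_n^Z$. By elementarity there is $Z'\in\mathcal Z\cap M_\alpha$ with $R_n\cap V_n^{Z'}\neq\emptyset$ for all $n$. The set $R_n\cap V_n^{Z'}$ belongs to $M_\alpha$, so it meets $V_n^Z$. By (\ref{q}), $Z$ meets $Z'$, and hence $Z=Z'$. Thus $\mathcal Z\subset\bigcup_\alpha M_\alpha$.
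\end{proof}

Neither of the two topological hypotheses of Theorem \ref{main} can be dropped.

\begin{example}
For every infinite $\mu$ there is a locally compact pseudocompact space $X$ where two wins $G^\omega_1(\OO,\OD)$ and $wL(X_\delta)\geq\mu$.
\end{example}

\begin{proof}
Extend the columns $\{n\}\times\mu$ and the rows $\omega\times\{\xi\}$ to a maximal family $\mathcal A$ of infinite subsets of $\omega\times\mu$ with pairwise finite intersections. Let $X=(\omega\times\mu)\cup\mathcal A$. Points of $\omega\times\mu$ are isolated, and basic neighbourhoods of $A\in\mathcal A$ consist of $A$ and a cofinite subset of $A$. This space is locally compact, and pseudocompact by maximality. Two can cover each column in finitely many innings, and so wins. The rows, as points of $X$, form a closed set of $\mu$ many $G_\delta$ points.
\end{proof}

\begin{example}
There is a $\sigma$-compact space $X$ where two wins $G_1^{\omega_1}(\OO,\OD)$ and $wL(X_\delta)>2^{\aleph_0}$.
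\end{example}

\begin{proof}
Take a compact $Y$ with $wL(Y_\delta)>2^{\aleph_0}$ \cite{SS}, and embed it in a Tychonoff cube so that all its points have infinite support. Let $X$ be the union of $Y$ with the $\sigma$-compact set of points of finite support. Being dense in the cube, $X$ is ccc, so two wins by \cite[Lemma 2.5]{S}. The set $Y$ is clopen in $X_\delta$.
\end{proof}

\section{The bound is attained}

\begin{theorem}\label{sharp}
Let $\kappa$ be an infinite cardinal with no inaccessible cardinal $\leq\kappa$. Then there is a compact space $X$ where two wins $G_1^\kappa(\OO,\OD)$ and $wL(X_\delta)=(2^{<\kappa})^{\aleph_0}$.
\end{theorem}

Some restriction on $\kappa$ is needed if there is an $\omega_1$-strongly compact cardinal, by Usuba's theorem.

For infinite $\mu$, let $\KK_\mu$ be the class of compact spaces which satisfy $S_1^{\omega_1}(\OO,\OO)$ and on which two wins $G_1^{\mu^+}(\OO,\OO)$. These classes increase with $\mu$ and contain all countable compact spaces. By compactness, a winning strategy for two covers the space after fewer than $\mu^+$ innings of any play.

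\begin{lemma}\label{fibre}
Let $f:X\to Y$ be a continuous surjection of compact spaces. If $Y$ and all fibres of $f$ belong to $\KK_\mu$, then so does $X$.
\end{lemma}

\begin{proof}
Two runs an auxiliary play on $Y$, following a winning strategy $\sigma$. At a position $s$ of that play, take a point $y$ as in Lemma \ref{dual}. Two covers $f^{-1}(y)$ in fewer than $\mu^+$ innings on $X$. Since $f$ is closed, this covers $f^{-1}(W)$ for some open $W\ni y$. Extend $s$ by a cover to which $\sigma$ answers $W$, and repeat. As $\mu^+$ is regular, the whole auxiliary play fits into $\mu^+$ innings, and $X$ gets covered.

Now split a given $\omega_1$-sequence of open covers of $X$ into $\omega_1$ groups of $\omega_1$ covers each. Let $\mathcal W_\alpha$ consist of the open $W\subset Y$ such that a selection from group $\alpha$ covers $f^{-1}(W)$. Since $f$ is closed, $\mathcal W_\alpha$ covers $Y$. Apply $S_1^{\omega_1}(\OO,\OO)$ to $(\mathcal W_\alpha:\alpha<\omega_1)$.
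\end{proof}

Let $T_\alpha$ be the set of binary sequences of length $\alpha$, and let $T=\bigcup_{\alpha\leq\mu}T_\alpha$. A \emph{cone} is a set $[s]=\{t\in T:s\subset t\}$, where $s$ has successor length. Give $T$ the Hausdorff topology generated by the cones and their complements. It is compact, because an ultrafilter converges to the union of those $s$ whose cones it contains.

\begin{lemma}\label{tree}
$T\in\KK_\mu$.
\end{lemma}

\begin{proof}
Let two always cover an uncovered point of least length. Fix $\alpha\leq\mu$, and let $R$ be the compact set which is still uncovered when two first selects a point of length $\alpha$. For $\xi<\alpha$, the disjoint cones $[s]$ with $s\in T_{\xi+1}$ cover $R$, so only finitely many of them meet $R$. Hence at most $\mu$ clopen sets separate the points of the compact set $R\cap T_\alpha$, which therefore has weight at most $\mu$. Each selected point has a neighbourhood missing all later ones, so at most $\mu$ points of length $\alpha$ are selected. Thus $T$ is covered in fewer than $\mu^+$ innings.

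For the selection principle, order $T$ lexicographically, with each sequence preceding its extensions. Cones are convex, so every open cover is refined by a finite partition into convex sets. Among $\omega_1$ covers there are, for some $n$, at least $n$ whose partitions have at most $n$ pieces. So it suffices to cover a linear order by one piece from each of $n$ partitions into at most $n$ convex sets. This is the moving-knife argument of fair division. Take the largest of the $n$ first pieces. The other $n-1$ partitions cut the remainder into at most $n-1$ pieces each, and we conclude by induction.
\end{proof}

The Alexandroff duplicate $A(K)$ is the set $K\times2$, where the points $(x,1)$ are isolated and $(x,0)$ has the basic neighbourhoods $(U\times2)\setminus\{(x,1)\}$, for $U\ni x$ open. It is compact when $K$ is. We use it, as in \cite{U}, to pass from the Lindel\"of number to the weak Lindel\"of number. The following construction resembles Fedorchuk's resolutions.

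\begin{lemma}\label{step}
Suppose $C\in\KK_\mu$ and $C_\delta$ has a closed discrete set of size $\mu$. Then there is $X\in\KK_\mu$ with a set of $2^\mu$ isolated points which is closed in $X_\delta$.
\end{lemma}

\begin{proof}
Enumerate the closed discrete set injectively as $\{r_\xi:\xi<\mu\}$. For incomparable $t,u\in T$, let $\Delta(t,u)$ be the first place where they differ. Let $K$ be the set $T\times C$ and $p:K\to T$ the projection. For $b\in T_\mu$ define $g_b:K\to C$ by
$$g_b(t,c)=\begin{cases}c&\text{if }t\subset b,\\ r_{\Delta(t,b)}&\text{otherwise.}\end{cases}$$
Give $K$ the coarsest topology making $p$ and all $g_b$ continuous. These maps separate points, and each fibre of $p$ is homeomorphic to $C$.

\medskip\noindent{\bf Claim.} $K$ is compact.

\begin{claimproof}
Let $\mathcal F$ be an ultrafilter on $K$ and let $t$ be the limit of $p$ along $\mathcal F$. If $t\not\subset b$ and $\xi=\Delta(t,b)$, then $g_b$ has the constant value $r_\xi$ on $p^{-1}[t\rest(\xi+1)]\in\mathcal F$. If $b$ and $b'$ are distinct extensions of $t$, then $g_b$ and $g_{b'}$ agree on $p^{-1}(T\setminus([t^\frown0]\cup[t^\frown1]))\in\mathcal F$. So the maps $g_b$ with $t\subset b$ have a common limit $c$, and $\mathcal F$ converges to $(t,c)$.
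\end{claimproof}

By Lemmas \ref{fibre} and \ref{tree}, $K\in\KK_\mu$. We show that $E=T_\mu\times\{r_0\}$ is closed and discrete in $K_\delta$. Given $(t,c)\in K$, choose $b\in T_\mu$ extending $t$. Choose also a $G_\delta$ set $G\ni c$ and $\xi<\mu$ such that $r_\eta\notin G$ for all $\eta\neq\xi$. Let $s=(b\rest\xi)^\frown(1-b(\xi))$. Then $g_b^{-1}(G)\setminus p^{-1}[s]$ is a $G_\delta$ set which contains $(t,c)$ and no point of $E$ other than possibly $(b,r_0)$.

Finally, $X=A(K)$ belongs to $\KK_\mu$ by Lemma \ref{fibre}, and $E\times\{1\}$ is the required set.
\end{proof}

\begin{lemma}\label{spaces}
For each infinite $\mu$ with no inaccessible cardinal $\leq\mu$, there is $X_\mu\in\KK_\mu$ with a set $D_\mu$ of $2^\mu$ isolated points which is closed in $(X_\mu)_\delta$. In particular, $wL((X_\mu)_\delta)\geq2^\mu$.
\end{lemma}

\begin{proof}
We argue by induction on $\mu$. It suffices to find a space $C$ for Lemma \ref{step}. If $\mu=\omega$, take a convergent sequence. If $\mu\leq2^\nu$ for some infinite $\nu<\mu$, take $X_\nu$.

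Otherwise $\mu$ is singular, say $\mu=\sup_{i<\nu}\mu_i$ with $\nu$ and all $\mu_i$ infinite cardinals below $\mu$. Choose distinct points $d_i\in D_\nu$, and obtain $C$ from $X_\nu$ by replacing each $d_i$ with a clopen copy of $X_{\mu_i}$. The neighbourhoods of the other points are the preimages of their old neighbourhoods. Then $C$ is compact, and $C\in\KK_\mu$ by Lemma \ref{fibre}. The union of the copies of the sets $D_{\mu_i}$ is closed and discrete in $C_\delta$ and has size at least $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{main} we only need the lower bound. If $\kappa=\omega$, take the Cantor set. If $\kappa=\mu^+$, take $X_\mu$.

If $\kappa$ is a limit cardinal of uncountable cofinality, take the one-point compactification of the sum of the spaces $X_\mu$, for $\mu<\kappa$. After covering the point at infinity, two has only finitely many summands left to cover. Each summand is clopen, so $wL(X_\delta)\geq2^{<\kappa}$.

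In the remaining case, $\kappa$ is the supremum of an increasing sequence $(\mu_n:n<\omega)$ of infinite cardinals. Let $X=\prod_nX_{\mu_n}$ and fix $a\in X$. The set $F_k$ of points which agree with $a$ from coordinate $k$ on belongs to $\KK_{\mu_k}$, by Lemma \ref{fibre}. So two can cover the dense set $\bigcup_kF_k$ in $\kappa$ innings. The set $\prod_nD_{\mu_n}$ is closed in $X_\delta$, consists of $G_\delta$ points, and has size $\prod_n2^{\mu_n}=2^\kappa$.
\end{proof}

Lemma \ref{spaces} also shows that the game cannot be replaced by the corresponding selection principle.

\begin{corollary}\label{selection}
Among compact spaces satisfying $S_1^{\omega_1}(\OO,\OO)$, the values of $wL(X_\delta)$ exceed any given cardinal below the first inaccessible.
\end{corollary}

\section{When player one has no winning strategy}

The assumption that one does not win lies between the assumption that two wins and the selection principle. Our use of generic embeddings follows the work of Tall \cite{T}, and of Scheepers and Tall \cite{ST}, on indestructibly Lindel\"of spaces.

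\begin{theorem}\label{collapse}
Let $\nu$ be a regular uncountable cardinal and let $\rho>\nu$ be supercompact. The following holds after forcing with the L\'evy collapse $\mathrm{Col}(\nu,{<}\rho)$. If $\kappa<\nu$ is infinite and $X=\prod_{i\in I}X_i$, where each $X_i$ is a $q$-space with property wD on which one does not win $G_1^\kappa(\OO,\OD)$, then $wL(X_\delta)\leq\nu$.
\end{theorem}

\begin{proof}
Work in the extension $\mathbf V[G]$. Fix an open cover $\mathcal U$ of $X_\delta$ and a large $\theta$, and let $\tau=|H(\theta)|$. Take in $\mathbf V$ a $\tau$-supercompactness embedding $j$ with critical point $\rho$. The poset $\mathbb P=\mathrm{Col}(\nu,[\rho,j(\rho)))$ is ${<}\nu$-closed in $\mathbf V[G]$. After forcing with $\mathbb P$, the embedding lifts to $j:\mathbf V[G]\to N$ with $N$ transitive (see \cite{C}). Let $M$ be the pointwise image of $H(\theta)^{\mathbf V[G]}$ under $j$. Since $j[\tau]\in N$ and $\tau<j(\rho)$, the set $M$ belongs to $N$ and has size at most $\nu$ there.

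In $N$ we have $M\prec H(j(\theta))$. Moreover $M$ is $\omega$-closed: as $\mathbb P$ adds no countable sequences, a countable subset of $M$ has the form $j[a]=j(a)$ with $a\in H(\theta)^{\mathbf V[G]}$.

\medskip\noindent{\bf Claim.} For $i\in I$, every non-empty open subset of $j(X_i)$ in $N$ has an $M$-adherent point.

\begin{claimproof}
Suppose $p_0\in\mathbb P$ forces that $\dot V$ is a counterexample. Then $p_0$ forces that every $x\in X_i$ has an open neighbourhood $U\in\mathbf V[G]$ with $j(U)\cap\dot V=\emptyset$. We define in $\mathbf V[G]$ a strategy for one on $X_i$, which builds a decreasing sequence of conditions $p_\xi$ on the side. At inning $\xi$, one plays the open cover
$$\{U\text{ open in }X_i:\ \text{some }q\leq p_\xi\text{ forces }j(U)\cap\dot V=\emptyset\}.$$
When two picks $U_\xi$, one lets $p_{\xi+1}$ be a witness $q$ for $U_\xi$. At limit stages one takes lower bounds.

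Since $\kappa<\nu$, the whole sequence has a lower bound. It forces that $j(\bigcup_{\xi<\kappa}U_\xi)=\bigcup_{\xi<\kappa}j(U_\xi)$ misses $\dot V$. By elementarity, $\bigcup_{\xi<\kappa}U_\xi$ is not dense in $X_i$. So the strategy is winning, contrary to our assumption.
\end{claimproof}

The factors of $j(X)$ with index in $M$ are exactly the spaces $j(X_i)$, and $j(\mathcal U)\cap M$ covers $j(X)\cap M$. Apply Lemma \ref{product} in $N$ to the constant $\omega_1$-chain with value $M$. It shows that $j(\mathcal U)\cap M$ has dense union in $j(X)_\delta$. This family has size at most $\nu=j(\nu)$. By elementarity, $\mathcal U$ has at most $\nu$ members with dense union in $X_\delta$.
\end{proof}

\begin{corollary}\label{consistent}
If a supercompact cardinal is consistent, then so is the following statement.
\begin{itemize}
\item[$(*)$] $wL(X_\delta)\leq2^{\aleph_0}$ whenever $X$ is a product of countably compact spaces on none of which one wins $G_1^{\omega_1}(\OO,\OD)$.
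\end{itemize}
\end{corollary}

\begin{proof}
Add $\aleph_2$ Cohen reals, which preserves supercompactness, and then apply Theorem \ref{collapse} with $\nu=\omega_2$. The collapse adds no reals, so $2^{\aleph_0}=\aleph_2$ in the final model.
\end{proof}

We now show that both the failure of CH and some large cardinal are necessary. Dias and Tall \cite{DT} obtained large cardinal lower bounds for related statements about indestructible compact spaces. For $E\subset2^I$, let $X(E)$ be the closure of $E\times\{1\}$ in $A(2^I)$. If $\overline E$ has a $G_\delta$ cover with no subfamily of size less than $\lambda$ covering $E$, then $wL(X(E)_\delta)\geq\lambda$, because the points of $E\times\{1\}$ are isolated.

\begin{lemma}\label{traces}
Let $\kappa^{<\kappa}=\kappa$. Suppose that $|\{x\rest J:x\in E\}|\leq\kappa$ for every $J\in[I]^{\leq\kappa}$. Then one does not win $G_1^\kappa(\OO,\OD)$ on $X(E)$.
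\end{lemma}

\begin{proof}
Given a strategy $\sigma$ for one, take $M\prec H(\theta)$ of size $\kappa$, closed under sequences of length less than $\kappa$, with $\sigma,I,E\in M$. Two will pick sets in $M$, so one's moves will belong to $M$. Divide $D=E\times\{1\}$ into at most $\kappa$ classes, according to the restriction of the first coordinate to $I\cap M$. Two devotes one inning to covering each point of $D\cap M$, and one inning to each class $D'$, as follows.

Let $\mathcal U\in M$ be the current cover. Each point of $2^I$ has a basic clopen neighbourhood $B$ such that some $U_B\in\mathcal U$ contains all but finitely many points of $D\cap(B\times2)$. Finitely many such sets $B$ cover $2^I$, and they and the sets $U_B$ can be chosen in $M$. Each of these sets $B$ depends only on coordinates in $I\cap M$, so $D'\subset B\times2$ for one of them. Two picks $U_B$. The finitely many exceptional points belong to $D\cap M$.

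Thus two covers the dense set $D$, and $\sigma$ is not winning.
\end{proof}

\begin{theorem}\label{counter} {\ }
\begin{enumerate}
\item Under CH there is a compact $X$ where one does not win $G_1^{\omega_1}(\OO,\OD)$ and $wL(X_\delta)>2^{\aleph_0}$.
\item If $\lambda$ is regular uncountable and $\square(\lambda)$ holds, there is a compact $X$ where one does not even win $G_1^\omega(\OO,\OD)$ and $wL(X_\delta)\geq\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Specker's construction of an $\omega_2$-Aronszajn tree \cite{Sp}, CH provides injections $f_\beta:\beta\to2^\omega$, for $\beta<\omega_2$, such that $\{f_\beta\rest\gamma:\gamma\leq\beta<\omega_2\}$ has size at most $\aleph_1$ for each $\gamma$. Extend $f_\beta$ by a fixed constant to $x_\beta\in(2^\omega)^{\omega_2}=2^{\omega_2\times\omega}$. Lemma \ref{traces} applies to $E=\{x_\beta:\beta<\omega_2\}$ with $\kappa=\omega_1$.

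As in \cite{SS}, consider the $G_\delta$ sets $\{x:x(\alpha)=x(\gamma)\}$, for $\alpha<\gamma<\omega_2$. By CH they cover the cube. Such a set contains $x_\beta$ only if $\beta\leq\gamma$, so $\aleph_1$ of them cannot cover $E$.

(2) Let $\Lambda$ be the set of non-zero limit ordinals below $\lambda$, and let $\acc(C)$ be the set of limit points of $C$ below $\sup C$. Lambie-Hanson and L\"ucke \cite[Theorem 3.4]{LL} derive $\square^{\mathrm{ind}}(\lambda,\omega)$ from $\square(\lambda)$. That is, for each $\beta\in\Lambda$ there are $i(\beta)<\omega$ and clubs $C_{\beta,n}\subset\beta$, for $i(\beta)\leq n<\omega$, which increase with $n$ and satisfy the following.
\begin{itemize}
\item[(a)] If $\alpha\in\acc(C_{\beta,n})$, then $i(\alpha)\leq n$ and $C_{\alpha,n}=C_{\beta,n}\cap\alpha$.
\item[(b)] If $\alpha<\beta$ are in $\Lambda$, then $\alpha\in\acc(C_{\beta,n})$ for some $n$.
\item[(c)] There is no club $C\subset\lambda$ such that, for every $\alpha\in\acc(C)$, the set $C\cap\alpha$ equals some $C_{\alpha,n}$.
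\end{itemize}
Put $P_n(\beta)=\acc(C_{\beta,n})\cup\{\beta\}$ if $n\geq i(\beta)$, and $P_n(\beta)=\{\beta\}$ otherwise. These closed sets increase to $\Lambda\cap(\beta+1)$, and $\alpha\in P_n(\beta)$ implies $P_n(\alpha)=P_n(\beta)\cap(\alpha+1)$. Identify $2^{\Lambda\times\omega}$ with the power set of $\Lambda\times\omega$, and let $E$ consist of the points $x_\beta=\{(\alpha,n):\alpha\in P_n(\beta)\}$.

Let $a\subset\Lambda$ be countable and closed, and let $\beta\in\Lambda$. Put $\gamma_n=\max(a\cap P_n(\beta))$, with $\gamma_n=0$ if that set is empty. The sequence $(\gamma_n)$ is eventually constant. It determines $x_\beta\cap(a\times\omega)$, since $a\cap P_n(\beta)=a\cap P_n(\gamma_n)$ whenever $\gamma_n\neq0$. So $E$ has countably many restrictions to $a\times\omega$, and Lemma \ref{traces} applies with $\kappa=\omega$.

Now let $x\in\overline E$, $n<\omega$ and $A=\{\alpha:(\alpha,n)\in x\}$. Any $\alpha<\alpha'$ in $A$ lie in a common $P_n(\beta)$, so $\alpha\in P_n(\alpha')$. If $A$ were unbounded, $\bigcup_{\alpha\in A}C_{\alpha,n}$ would contradict (c). So $A$ is bounded, for each $n$. As $\lambda$ is regular and uncountable, the $G_\delta$ sets
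$$Z_\alpha=\{x:(\alpha,n)\notin x\text{ for all }n\},\qquad\alpha\in\Lambda,$$
cover $\overline E$. Since $x_\beta\in Z_\alpha$ only if $\beta<\alpha$, fewer than $\lambda$ of them cannot cover $E$.
\end{proof}

If one does not win the game of length $\omega$, then one does not win any longer game. By results of Jensen and Todor\v cevi\'c (see \cite{LL}), $\square(\lambda)$ holds for every regular uncountable $\lambda$ which is not weakly compact in $L$. This gives the following.

\begin{corollary}
Statement $(*)$, even for single compact spaces, implies that CH fails and that $(2^{\aleph_0})^+$ is weakly compact in $L$. If $V=L$, no cardinal bounds $wL(X_\delta)$ for compact spaces where one does not win $G_1^\omega(\OO,\OD)$.
\end{corollary}

\begin{question}
What is the exact consistency strength of $(*)$? Does $(*)$ imply $2^{\aleph_0}=2^{\aleph_1}$?
\end{question}

\section{The Suslin Problem for larger selections}

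Recall that $X$ is \emph{monotonically normal} if, for $x\in U$ with $U$ open, one can choose an open set $m(x,U)$ with $x\in m(x,U)\subset U$, so that $m(x,U)\cap m(y,V)\neq\emptyset$ implies $x\in V$ or $y\in U$. Taking $V=X\setminus\{x\}$ shows that $\overline{m(x,U)}\subset U$. Linearly ordered spaces are monotonically normal \cite{HLZ}. The tree in the next proof is of the kind introduced by Williams and Zhou \cite{WZ}.

\begin{theorem}\label{suslin}
Let $\kappa$ be infinite and let $X$ be a monotonically normal space where two wins $G^\kappa_{<\kappa}(\CC,\OD)$. Then every dense set $D\subset X$ contains a dense set of size at most $\kappa$.
\end{theorem}

\begin{proof}
We have $c(X)\leq\kappa$, since otherwise one wins by repeating a large member of $\CC$. We define by recursion disjoint families $T_\alpha$ of sets $t=m(x_t,U_t)$, called nodes. An open set is \emph{$\alpha$-small} if, for every $\beta<\alpha$, it is contained in $t\setminus\{x_t\}$ for some $t\in T_\beta$. Let $T_\alpha$ be a maximal disjoint family of sets $m(x,U)$ with $U$ $\alpha$-small and $x\in D\cap U$. Then every $\alpha$-small open set lies in the closure of $\bigcup T_\alpha$.

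Under reverse inclusion the nodes form a tree with levels $T_\alpha$ of size at most $\kappa$. For $t\in T_\alpha$ and $\beta\leq\alpha$, write $t\rest\beta$ for the node of $T_\beta$ containing $t$. There is no branch $(t_\alpha:\alpha<\kappa^+)$, because the sets $t_\alpha\setminus\overline{t_{\alpha+1}}$ would be non-empty and disjoint.

\medskip\noindent{\bf Claim.} $T_\gamma=\emptyset$ for some $\gamma<\kappa^+$.

\begin{claimproof}
Suppose not. Extend each $T_\alpha$ to some $\mathcal A_\alpha\in\CC$, and fix a winning strategy $\sigma$ for two. Given a position $s$, consider the nodes $t\in T_\beta$, for $\beta<\kappa^+$, such that $t\rest\alpha\in\sigma(s^\frown\mathcal A_\alpha)$ for all $\alpha\leq\beta$. They form a subtree with levels of size less than $\kappa$. By a theorem of Kurepa (see \cite[\S7]{K}), a tree of height $\kappa^+$ with such levels has a cofinal branch. So this subtree has height $h(s)<\kappa^+$. Thus, for every node $t$ of height at least $h(s)$, there is $\alpha$ such that all members of $\sigma(s^\frown\mathcal A_\alpha)$ miss $t$.

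For $\xi\leq\kappa$ we define non-decreasing ordinals $\gamma_\xi<\kappa^+$ and, for each $t\in T_{\gamma_\xi}$, a position $s_\xi(t)$ of length $\xi$. All of two's picks along $s_\xi(t)$ will miss $t$, and $s_\xi(t)$ will extend $s_\eta(t\rest\gamma_\eta)$ for $\eta<\xi$. Start with $\gamma_0=0$ and the empty position. At limits take suprema and unions. At successors choose $\gamma_{\xi+1}\geq\gamma_\xi$ above the at most $\kappa$ ordinals $h(s_\xi(u))$, for $u\in T_{\gamma_\xi}$. For $t\in T_{\gamma_{\xi+1}}$, extend $s_\xi(t\rest\gamma_\xi)$ by some $\mathcal A_\alpha$ whose answer misses $t$. Now any $t\in T_{\gamma_\kappa}$ gives a play $s_\kappa(t)$ lost by two, a contradiction.
\end{claimproof}

So there are at most $\kappa$ nodes, and it remains to show that the points $x_t$ are dense. Suppose a non-empty open set $V$ contains none of them. Pick $y\in V$ and let $W=m(y,V)$. If $t\in T_\alpha$ meets $W$, then $W\cap t$ is $(\alpha+1)$-small, so it meets some $t'\in T_{\alpha+1}$. Since $x_{t'}\notin V$, we get $y\in U_{t'}\subset t$. Hence at most one node of each level meets $W$.

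Suppose $W$ is $\alpha$-small. Then $W\subset\overline t$ for the unique $t\in T_\alpha$ meeting $W$. Likewise $W\cap t\subset\overline{t'}$ for the unique $t'\in T_{\alpha+1}$ meeting $W$. Therefore
$$W\subset\overline{W\cap t}\subset\overline{t'}\subset t\setminus\{x_t\},$$
and $W$ is $(\alpha+1)$-small. By induction $W$ is $\alpha$-small for all $\alpha$. So no level is empty, contradicting the Claim.
\end{proof}

\begin{corollary}
A linearly ordered space has density at most $\kappa$ if and only if two wins $G_1^\kappa(\CC,\OD)$ on it, if and only if two wins $G^\kappa_{<\kappa}(\CC,\OD)$ on it.
\end{corollary}

\begin{proof}
A linearly ordered space of density at most $\kappa$ has a $\pi$-base $\{P_\alpha:\alpha<\kappa\}$, and two wins by picking a set meeting $P_\alpha$ at inning $\alpha$. The rest follows from Theorem \ref{suslin}.
\end{proof}

Taking for $D$ the set of points of countable $\pi$-character, we obtain a positive answer to \cite[Question 3.9]{S} for monotonically normal spaces.

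\begin{corollary}
Let $X$ be a monotonically normal space with a dense set of points of countable $\pi$-character. If two wins $G^\omega_{fin}(\CC,\OD)$, then $X$ has a countable $\pi$-base.
\end{corollary}

For regular spaces the answer is negative. The example comes from Scheepers's study of games on Pixley--Roy spaces \cite{Sch}, and we include the short verification.

\begin{example}
There is a first-countable zero-dimensional non-separable space where two wins $G^\omega_{fin}(\OD,\OD)$.
\end{example}

\begin{proof}
Take the non-empty finite subsets of the Cantor set, with the base of sets $[F,U]=\{H:F\subset H\subset U\}$, where $U\supset F$ is clopen. This space is first-countable, zero-dimensional and not separable.

Two devotes an inning to each pair $(U,k)$, with $U$ non-empty clopen and $1\leq k<\omega$. Let $\mathcal U\in\OD$ be played in that inning. For each non-empty $F\subset U$ of size at most $k$, choose $[H_F,W_F]$ inside a member of $\mathcal U$, with $F\subset H_F\subset W_F\subset U$. Finitely many of the sets $(W_F)^k$ cover $U^k$, and two picks the corresponding members of $\mathcal U$. Any non-empty $F'\subset U$ of size at most $k$ lies in one of these sets $W_F$, and then $F'\cup H_F\in[F',U]\cap[H_F,W_F]$. So two's picks meet every basic open set.
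\end{proof}

\end{document}
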